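\documentclass[10pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{amsrefs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\DeclareMathOperator\rank{rank}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\HT{ht}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Sig{Sig}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\f[1]{{\mathfrak{#1}}}
\newcommand\im{{\mathrm{im}}}
\newcommand\cpt{{\mathrm{cpt}}}
\newcommand\cx{{\mathrm{cx}}}

\begin{document}
\title{Sharp bounds for signatures of finite-dimensional representations
of real reductive Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose an irreducible finite-dimensional representation of a real
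reductive group has an invariant Hermitian form of signature $(p,q)$.
Kalinov, Vogan, and Xu gave a formula for $|p-q|$, and deduced that
$(p-q)^2\le p+q$ for $GL(n,\R)$. We prove this inequality for every
quasi-split group, and show that for every other group it fails even up
to a constant factor. For each real reductive group we also determine
the smallest $\kappa$ with $|p-q|=O((p+q)^\kappa)$. The main step is a
monotonicity theorem for an alternating product of roots, proved by the
maximum principle.
\end{abstract}

\section{Introduction}\label{sec:intro}

\begin{subequations}
Let $G(\R)$ be the group of real points of a nonabelian connected
reductive group $G$, and $K$ the complexification of a maximal compact
subgroup. Call a representation $V$ of $G(\R)$ {\em Hermitian} if it is
irreducible and finite-dimensional, and carries a nonzero invariant
Hermitian form. If the form has signature $(p,q)$, put
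\begin{equation}
\Sig(V)=|p-q|.
\end{equation}
Kalinov, Vogan, and Xu \cite{KVX} express $\Sig(V)$ as a signed sum of
dimensions of representations of a cover of $K$. For $GL(n,\R)$ and
highest weight $\lambda$, their formula gives
\begin{equation}\label{eq:GL}
\dim V=\Sig(V)^2\prod_{i=1}^{[n/2]}\frac{2\lambda_i+n-2i+1}{n-2i+1}
\ \ge\ \Sig(V)^2 .
\end{equation}
For other groups they describe only the growth for generic $\lambda$,
which has exponent
\begin{equation}\label{eq:generic}
(\dim K-\rank K)/(\dim G-\rank G).
\end{equation}
This exponent does not control all representations. For $SU(3,1)$ it is
$1/2$, but $S^2\C^4$ has signature $(7,3)$, and $\Sig(S^k\C^4)$ grows
like the $2/3$ power of the dimension. Our first result says exactly
when the inequality in \eqref{eq:GL} survives.
\end{subequations}

\begin{theorem}\label{thm:qs}
The following conditions are equivalent.
\begin{enumerate}
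\item The group $G(\R)$ is quasi-split.
\item Every Hermitian representation $V$ satisfies $\Sig(V)^2\le\dim V$.
\item The ratio $\Sig(V)^2/\dim V$ is bounded as $V$ runs over the
Hermitian representations.
\end{enumerate}
When they hold, there is equality in {\rm(2)} if and only if every simple
ideal of $\f g(\R)$ acting nontrivially on $V$ is a complex Lie algebra.
\end{theorem}

\begin{subequations}
In the equal rank case, (2) says that every irreducible character of a
compact connected Lie group satisfies
\begin{equation}\label{eq:principal}
|\chi(\exp\pi i\rho^\vee)|\le\chi(1)^{1/2},
\end{equation}
where $\rho^\vee$ is half the sum of the positive coroots.

Our second result replaces \eqref{eq:generic} by an exponent valid for
all highest weights. It is
\begin{equation}\label{eq:kappa}
\kappa=\max_z\ \frac{\dim K\cdot z}{\dim G\cdot z},
\end{equation}
the maximum being over the $z\in\f k(\R)$ not central in $\f g$. We prove
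that $\Sig(V)\le C(\dim V)^\kappa$ with an explicit $C$, and that no
smaller exponent works (Theorem \ref{thm:growth}). Theorem
\ref{thm:values} computes $\kappa$ for every real form. For example,
$\kappa=28/57$ for split $E_8$, $\kappa=11/19$ for the other noncompact
form of $E_8$, and $\kappa=(p-1)/(p+q-1)$ for $SU(p,q)$ with $p>q$. The
constant $C$ cannot always be $1$: the standard representation of
$SU(8,1)$ has $\Sig=7>9^{7/8}$.
\end{subequations}

A good deal is known about character values at involutions. Nadimpalli,
Pattanayak, and Prasad \cite{NPP} give a product formula for the left
side of \eqref{eq:principal}, and Karmakar \citelist{\cite{Kar1}
\cite{Kar2} \cite{Kar3}} treats all involutions, including the outer
ones of $E_6$. We use the same principal specialization as \cite{NPP},
and claim no novelty for the product formulas. What has to be added is a
comparison of two products that cannot be made factor by factor.

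Bounds for characters by powers of the degree were found by Hare,
Wilson, and Yee \cite{HWY} and by Hare and Yeats \cite{HY}; see also
\cite{LZ}. These bounds involve constants, and the root counting in
Section \ref{sec:growth} is in their tradition. Avni, Glazer, Keevash,
and Lifshitz \cite{AGKL} obtain bounds with constant $1$ for classical
groups of large rank. They observe that at the involution of $SU(4m)$
with trace zero the exponent must be at least $1/2-o(1)$, and
\eqref{eq:principal} is the matching upper bound. Theorem \ref{thm:qs}
may also be compared with the result of Benoist and Kobayashi \cite{BK}
that $L^2(G/K)$ is tempered exactly when $G(\R)$ is quasi-split.

In Section \ref{sec:majorant} we drop the signs from the formula of
\cite{KVX}. This gives a polynomial majorant for the signature, exact on
even highest weights. Section \ref{sec:alt} proves that the alternating
product of the positive roots is increasing on the dominant chamber
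(Theorem \ref{thm:mono}); this is the heart of the paper. Section
\ref{sec:qs} deduces the square root bound for quasi-split groups.
Section \ref{sec:avg} bounds the signature for any group in terms of Lie
algebra cohomology. Section \ref{sec:growth} uses that bound to compute
$\kappa$, and ends with the proof of Theorem \ref{thm:qs}.

\section{A polynomial majorant}\label{sec:majorant}

\begin{subequations}
An irreducible finite-dimensional representation of $G(\R)$ remains
irreducible under $\f g$ \cite{KVX}*{Section 2}, so its signature can be
read from the derived algebra. From now on we take $\f g$ semisimple and
work with Hermitian representations of the Lie algebra $\f g(\R)$. Upper
bounds proved for these apply to $G(\R)$. Our lower bounds use only
representations with highest weight in the root lattice and $\Sig>0$.
Such a representation comes from the adjoint group, and each element of
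$G(\R)$ multiplies the form by $\pm1$. The sign $-1$ is impossible when
$p\ne q$, so these are Hermitian representations of $G(\R)$ as well.

Write $\theta$ for the Cartan involution and $\f g=\f k+\f s$ for its
eigenspace decomposition. A Hermitian representation $V$ also has a
positive definite form $(\,,)$ invariant under the compact form
$\f k(\R)+i\f s(\R)$. The $\f g(\R)$-invariant form is $(\Theta v,w)$,
where $\Theta$ is self-adjoint, commutes with $\f k$, and anticommutes
with $\f s$. By Schur's lemma we may scale so that $\Theta^2=1$, and then
\begin{equation}\label{eq:trace}
\Sig(V)=|\tr\Theta|
\end{equation}
(compare \cite{AvLTV}*{Theorem 12.9}). If $\theta=\Ad(u)$ with $u$ in the
compact form, this is the absolute value of the character at $u$.

Fix a maximally compact Cartan subalgebra $\f h=\f t+\f a_c$, with roots
$R$, Weyl group $W$, and a $\theta$-stable positive system $R^+$ of half
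sum $\rho$. The module $V(\lambda)$ of highest weight $\lambda$ is
Hermitian exactly when $\lambda$ lies in
\begin{equation}
\Lambda=\{\text{dominant integral weights fixed by }\theta\}.
\end{equation}
The roots fixed by $\theta$ are called imaginary. They form a system
$R_\im$, with Weyl group $W_\im$ and positive half sum $\rho_\im$; the
other roots are called complex. We take the following facts from
\cite{KVX}*{Section 3}. The roots $R_K$ of $\f t$ in $\f k$ are the
restrictions of the compact imaginary roots and of the complex roots,
one for each pair $\{\alpha,\theta\alpha\}$. The centralizer $W^\theta$
is the Weyl group of the restricted roots, and contains the Weyl group
$W_K$ of $R_K$. The set
\begin{equation}
W^1=\{w\in W^\theta\mid w\rho\text{ is dominant for }R_K^+\}
\end{equation}
represents the cosets $W_K\backslash W^\theta$, and is contained in
$W_\im$.
\end{subequations}

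\begin{theorem}[\cite{KVX}*{Section 5}]\label{thm:KVX}
Suppose $\lambda\in\Lambda$. Normalize the form on $V(\lambda)$ to be
positive on the highest weight space, and let $\epsilon_\lambda(w)=\pm1$
be its sign on the weight space of $w\lambda$. Write $E(\mu)$ for the
irreducible $\f k$-module of highest weight $\mu$, and
$2r=\dim\f g/\f h-\dim\f k/\f t$. Then
$$\Sig(V(\lambda))=2^{-r}\Big|\sum_{w\in W^1}\epsilon_\lambda(w)
\dim E\big(w(\lambda+\rho)-\rho_K\big)\Big|.$$
\end{theorem}

\begin{subequations}
Our majorant is the same sum without signs:
\begin{equation}\label{eq:S}
S(\lambda)=2^{-r}\sum_{w\in W^1}\dim E\big(w(\lambda+\rho)-\rho_K\big).
\end{equation}
For a real $\theta$-fixed weight $x$, let $P_\im(x)$, $P_\cpt(x)$, and
$P_\cx(x)$ be the products of the numbers $|\langle x,\alpha^\vee\rangle|$
over the positive imaginary roots, the positive compact imaginary roots,
and the pairs $\{\alpha,\theta\alpha\}$ of positive complex roots (one
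factor for each pair). Put
\begin{equation}
A(x)=\sum_{w\in W_\im}P_\cpt(wx).
\end{equation}
\end{subequations}

\begin{proposition}\label{prop:S}
Suppose $\lambda\in\Lambda$, and write $x=\lambda+\rho$.
\begin{enumerate}
\item We have $\Sig(V(\lambda))\le S(\lambda)$, with equality if
$\lambda\in2\Lambda$. In particular $S(0)=1$.
\item We have
$$S(\lambda)=\frac{P_\cx(x)A(x)}{P_\cx(\rho)A(\rho)},\qquad
\dim V(\lambda)=\frac{P_\cx(x)^2P_\im(x)}{P_\cx(\rho)^2P_\im(\rho)}.$$
\end{enumerate}
\end{proposition}

\begin{proof}
The inequality in (1) follows from Theorem \ref{thm:KVX}. If
$\lambda=2\mu$, embed $V(\lambda)$ in $V(\mu)\otimes V(\mu)$. The vector
of weight $w\lambda$ is $v\otimes v$, with $v$ of weight $w\mu$, and the
product form is positive on it. So every $\epsilon_\lambda(w)$ is $1$.

The second formula in (2) is Weyl's. Weyl's formula for $\f k$ makes
$\dim E(wx-\rho_K)$ a fixed multiple of $P_\cx(wx)P_\cpt(wx)$. The
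function $P_\cx$ is invariant under $W^\theta$, and $P_\cpt$ under
$W_K$. Since $W^1$ also represents $(W_K\cap W_\im)\backslash W_\im$, it
follows that $S(\lambda)$ is a fixed multiple of $P_\cx(x)A(x)$. The
multiple is determined by $S(0)=1$.
\end{proof}

\section{Alternating products of roots}\label{sec:alt}

\begin{subequations}
In this section $R$ is any reduced root system, with positive roots
$R^+$ and simple roots $\Pi$. For $\alpha\in R^+$ write
\begin{equation}
\alpha=\sum_{\beta\in\Pi}m_\beta(\alpha)\beta,\qquad
\HT(\alpha)=\sum_\beta m_\beta(\alpha),\qquad
\sigma(\alpha)=(-1)^{\HT(\alpha)-1}.
\end{equation}
If $\xi$ is a linear functional positive on $\Pi$, define
\begin{equation}
\Psi_R(\xi)=\prod_{\alpha\in R^+}\xi(\alpha)^{\sigma(\alpha)}.
\end{equation}
\end{subequations}

\begin{theorem}\label{thm:mono}
The function $\Psi_R$ is strictly increasing in each of the coordinates
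$\xi(\beta)$, $\beta\in\Pi$.
\end{theorem}

Until we reach the proof of the theorem, assume that $R$ is simply laced
(possibly reducible), with $(\alpha,\alpha)=2$ for all roots. We will
argue by induction, passing from $R$ to
$$R_\delta=\{\alpha\in R\mid(\alpha,\delta)=0\},\qquad
R_\delta^+=R_\delta\cap R^+\qquad(\delta\in\Pi).$$
The signs $\sigma$ and the subsystems $R_\delta$ also appear, for a
different signature problem, in Ciubotaru's paper \cite{Ciu}. Notice
that the positive roots outside $R_\delta^+\cup\{\delta\}$ fall into
pairs $\{\alpha,\alpha+\delta\}$ with $(\alpha,\delta)=-1$.

\begin{lemma}\label{lem:parity}
Suppose $\delta\in\Pi$. The heights of a root $\gamma\in R_\delta^+$ in
$R$ and in $R_\delta$ have the same parity.
\end{lemma}

\begin{proof}
We have $2\HT(\gamma)=\sum_{\alpha\in R^+}(\alpha,\gamma)$, and similarly
in $R_\delta$. The difference of the two heights is therefore the sum of
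$(\alpha,\gamma)$ over the $\alpha\in R^+$ with $(\alpha,\delta)=-1$.
Modulo $2$ this is $|X\cap R^+|$, where
$$X=\{\alpha\in R\mid(\alpha,\delta)=-1,\ (\alpha,\gamma)=\pm1\}.$$
The commuting involutions $-s_\delta$ and $s_\gamma$ preserve $X$, and
the first exchanges its positive and negative elements. The four-group
they generate acts freely on $X$. Indeed $s_\gamma$ fixes no element of
$X$, and a root fixed by $-s_\delta s_\gamma$ lies in the plane of
$\delta$ and $\gamma$, so is $\pm\delta$ or $\pm\gamma$. Hence
$|X\cap R^+|=|X|/2$ is even.
\end{proof}

\begin{subequations}
For $t\in[0,1]^\Pi$ write $t^\alpha=\prod_\beta t_\beta^{m_\beta(\alpha)}$.
For $\beta\in\Pi$ define two polynomials on this cube:
\begin{equation}
u_\beta(t)=\sum_{\alpha\in R^+}\sigma(\alpha)m_\beta(\alpha)t^\alpha,
\qquad
v_\beta(t)=\sum_{\substack{\alpha\in R^+\\(\alpha,\beta)=-1}}
\sigma(\alpha)t^\alpha .
\end{equation}
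On a facet $t_\delta=0$ with $\delta\ne\beta$, they become the same
polynomials for the subsystem generated by $\Pi\setminus\{\delta\}$. On a
facet $t_\delta=1$, the members of a pair $\{\alpha,\alpha+\delta\}$ have
the same monomial and opposite signs. Put $t'_\eta=t^\eta\in[0,1]$ for
the simple roots $\eta$ of $R_\delta$. Cancelling pairs and using Lemma
\ref{lem:parity}, we find on the facet $t_\delta=1$ that
\begin{align}
u_\beta(t)&=\sum_\eta m_\beta(\eta)\,u^{R_\delta}_\eta(t')
&&\text{if }\delta\ne\beta,\label{eq:wallu}\\
v_\beta(t)&=v_\beta^{R_\delta}(t')
&&\text{if }(\delta,\beta)=0.\label{eq:wallv}
\end{align}
In the second case $\beta$ is simple in $R_\delta$.

For $J\subset\Pi$, let $F_J$ be the face on which $t_\beta=1$ for all
$\beta\in J$. The substitution $t^\alpha=e^{-(\alpha,y)}$ identifies the
relative interior of $F_J$ with an open cone in the Euclidean space
$J^\perp$. If $\Delta_J$ is the Laplacian of that space and $\alpha_J$ is
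the projection of $\alpha$ on it, then
\begin{equation}
\Delta_Jt^\alpha=(\alpha_J,\alpha_J)\,t^\alpha .
\end{equation}
We use the maximum principle in the following form. If
$\Delta_J\phi=c\phi$ with $c>0$, then $\phi$ has no positive maximum and
no negative minimum in the relative interior of $F_J$. (When $F_J$ is a
point, $\Delta_J=0$ and the statement remains true.)
\end{subequations}

\begin{lemma}\label{lem:v}
Suppose $\beta\in\Pi$. Then $0\le v_\beta\le2$ on the face $F_{\{\beta\}}$.
\end{lemma}

\begin{proof}
Use induction on the rank. The inductive hypothesis and \eqref{eq:wallv}
give, for every $\beta$,
\begin{equation}\label{eq:known}
0\le v_\beta\le2\quad\text{if $t_\beta=1$ and }
\begin{cases}t_\delta=0\text{ for some }\delta,\text{ or}\\
t_\delta=1\text{ for some }\delta\perp\beta.\end{cases}
\end{equation}

Next suppose $\gamma\in\Pi$ is adjacent to $\beta$, and work on the face
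$F_J$, $J=\{\beta,\gamma\}$. The roots $\beta$, $\gamma$, $\beta+\gamma$
together contribute $1$ to $v_\beta$ and $1$ to $v_\gamma$. The other
positive roots are permuted by $\langle s_\beta,s_\gamma\rangle$, and
each has inner products of absolute value at most $1$ with $\beta$,
$\gamma$, and $\beta+\gamma$. So an orbit is either a single root
orthogonal to $J$, or a triple
$$\{\alpha,\ \alpha+\beta,\ \alpha+\beta+\gamma\},\qquad
(\alpha,\beta)=-1,\quad(\alpha,\gamma)=0,$$
or a similar triple with $\beta$ and $\gamma$ exchanged. The displayed
triple contributes $\sigma(\alpha)t^\alpha$ to $v_\beta$ (from $\alpha$)
and $-\sigma(\alpha)t^\alpha$ to $v_\gamma$ (from $\alpha+\beta$). Every
root in a triple has $(\alpha_J,\alpha_J)=2-2/3$. Thus on $F_J$
$$\phi:=v_\beta-1=1-v_\gamma,\qquad \Delta_J\phi=\tfrac43\phi.$$
A boundary point of $F_J$ has $t_\delta\in\{0,1\}$ for some
$\delta\notin J$. A Dynkin diagram contains no triangle, so $\delta$ is
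orthogonal to $\beta$ or to $\gamma$. Applying \eqref{eq:known} to
$v_\beta$ or to $v_\gamma$ accordingly gives $|\phi|\le1$ there. By the
maximum principle $|\phi|\le1$ on all of $F_J$.

We now have $0\le v_\beta\le2$ on the whole boundary of $F_{\{\beta\}}$.
Since $\Delta_{\{\beta\}}v_\beta=\frac32v_\beta$, the maximum principle
completes the induction.
\end{proof}

\begin{proposition}\label{prop:u}
Suppose $\beta\in\Pi$. Then $u_\beta\ge0$ on $[0,1]^\Pi$.
\end{proposition}

\begin{proof}
Again use induction on the rank, and suppose the minimum of $u_\beta$ is
negative. It is not attained in the interior of the cube, because
$\Delta_\emptyset u_\beta=2u_\beta$. It is not attained where
$t_\beta=0$, because $u_\beta$ vanishes there. By induction and
\eqref{eq:wallu}, it is not attained on a facet $t_\delta\in\{0,1\}$ with
$\delta\ne\beta$. So it is attained in the relative interior of
$F_{\{\beta\}}$.

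On that face a pair $\{\alpha,\alpha+\beta\}$ contributes
$-\sigma(\alpha)t^\alpha$ to $u_\beta$, and therefore
$$u_\beta=1+g-v_\beta,\qquad
g=\sum_{\alpha\in R_\beta^+}\sigma(\alpha)m_\beta(\alpha)t^\alpha .$$
By Lemma \ref{lem:v},
$$\Delta_{\{\beta\}}u_\beta=2g-\tfrac32v_\beta
=2u_\beta-2+\tfrac12v_\beta\le2u_\beta-1 .$$
This is negative at the minimum, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
Suppose first that $R$ is simply laced, and put
$t_\gamma(s)=e^{-s\xi(\gamma)}$ for $\gamma\in\Pi$. Then
$$\frac{\partial\log\Psi_R}{\partial\xi(\beta)}
=\sum_{\alpha\in R^+}\frac{\sigma(\alpha)m_\beta(\alpha)}{\xi(\alpha)}
=\int_0^\infty u_\beta(t(s))\,ds .$$
The integrand is nonnegative by Proposition \ref{prop:u}. It is positive
for large $s$, because $u_\beta/t_\beta$ is a polynomial with constant
term $1$.

For the remaining cases we may assume $R$ irreducible. If $R$ is $B_n$,
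$C_n$, or $F_4$, it is obtained by folding $\widetilde R=D_{n+1}$,
$A_{2n-1}$, or $E_6$. The folding map takes simple roots to simple
roots, so preserves heights. Each long root has one preimage, and each
short root has two. The long roots form a simply laced system $R_\ell$,
whose simple roots are (in Bourbaki's notation)
\begin{align*}
B_n&:\ e_i-e_{i+1},\ e_{n-1}+e_n; \qquad\qquad C_n:\ 2e_i;\\
F_4&:\ \alpha_1,\ \alpha_2,\ \alpha_2+2\alpha_3,\
\alpha_2+2\alpha_3+2\alpha_4 .
\end{align*}
All of these have odd height in $R$, so the signs $\sigma$ for $R_\ell$
and $R$ agree. If $\widetilde\xi$ is the pullback of $\xi$, then
$$\Psi_R(\xi)^2=\Psi_{\widetilde R}(\widetilde\xi\,)\,\Psi_{R_\ell}(\xi).$$
When a coordinate of $\xi$ increases, the first factor increases
strictly and the second weakly, by the simply laced case.

For $G_2$, let $a$ and $b$ be the values of $\xi$ on the long and short
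simple roots. Then
$$\frac1{\Psi_R}=\frac{(a+b)(a+3b)}{ab(a+2b)(2a+3b)}
=\frac14\Big(\frac1a+\frac1{a+2b}\Big)\Big(\frac1b+\frac3{2a+3b}\Big),$$
which is strictly decreasing in $a$ and in $b$.
\end{proof}

\section{Quasi-split groups}\label{sec:qs}

Return to the setting of Section \ref{sec:majorant}. The product to
which we apply Theorem \ref{thm:mono} is the one for the system of
imaginary coroots:
\begin{equation}
\Psi(x)=\prod_{\alpha\in R_\im^+}
\langle x,\alpha^\vee\rangle^{\sigma(\alpha^\vee)},\qquad
\sigma(\alpha^\vee)=(-1)^{\langle\rho_\im,\alpha^\vee\rangle-1}.
\end{equation}
The next identity extends the one in \eqref{eq:GL}.

\begin{proposition}\label{prop:identity}
Suppose $\f g(\R)$ is quasi-split and $\lambda\in\Lambda$. Then
$$\dim V(\lambda)=S(\lambda)^2\,\Psi(\lambda+\rho)/\Psi(\rho).$$
\end{proposition}

\begin{proof}
Let $\f l$ be the derived algebra of the centralizer of $\f a_c$. Its
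root system is $R_\im$, and $\theta$ is inner on it. The real form
$\f l(\R)$ is quasi-split, since it comes from a Levi factor of a real
parabolic subalgebra. The involution $\Ad(\exp\pi i\rho_\im^\vee)$ of
$\f l$ also belongs to a quasi-split form, since it negates the regular
semisimple element $\sum(X_\beta+X_{-\beta})$ (sum over the simple roots
of $R_\im^+$). An inner class has only one quasi-split form, so this
involution is conjugate to $\theta|_{\f l}$.

Let $\mu$ be a dominant integral weight for $\f l$, and
$y=2\mu+\rho_\im$. By \eqref{eq:trace} and Proposition \ref{prop:S}, both
applied to $\f l$,
$$A(y)/A(\rho_\im)=|\chi_{2\mu}(\exp\pi i\rho_\im^\vee)|.$$
The principal specialization of Weyl's character formula (see
\cite{NPP}*{Section 3}) is
$$\chi_{2\mu}(\exp is\rho_\im^\vee)=\prod_{\alpha\in R_\im^+}
\frac{\sin(s\langle y,\alpha^\vee\rangle/2)}
{\sin(s\langle\rho_\im,\alpha^\vee\rangle/2)} .$$
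The integers $\langle y,\alpha^\vee\rangle$ and
$\langle\rho_\im,\alpha^\vee\rangle$ have the same parity. As $s\to\pi$,
the absolute value of the corresponding factor tends to $1$ if they are
odd, and to their ratio if they are even. Hence, for a constant $c>0$,
$$A(y)=c\prod_{\sigma(\alpha^\vee)=-1}\langle y,\alpha^\vee\rangle .$$
On the dominant chamber for $R_\im^+$ both sides are polynomials in the
values of $y$ on the imaginary coroots. The points $2\mu+\rho_\im$ are
Zariski dense, so the equation holds throughout that chamber. There we
have $P_\im/A^2=c^{-2}\Psi$, and the result follows from Proposition
\ref{prop:S}(2) for $\f g$.
\end{proof}

\begin{corollary}\label{cor:qs}
Suppose $\f g(\R)$ is quasi-split and $\lambda\in\Lambda$. Then
$$\Sig(V(\lambda))^2\le\frac{\Psi(\rho)}{\Psi(\lambda+\rho)}
\dim V(\lambda)\le\dim V(\lambda).$$
The first inequality is an equality for $\lambda\in2\Lambda$. The outer
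terms are equal if and only if $\lambda$ is orthogonal to $R_\im$.
\end{corollary}

\begin{proof}
The assertions about the first inequality follow from Propositions
\ref{prop:S}(1) and \ref{prop:identity}. Both $\lambda$ and $\rho$ are
dominant for $R_\im^+$, and $\rho$ is regular. So Theorem \ref{thm:mono}
gives $\Psi(\lambda+\rho)\ge\Psi(\rho)$, strictly unless $\lambda$ is
orthogonal to $R_\im$. In that last case $W^1\subset W_\im$ fixes
$\lambda$, all the signs $\epsilon_\lambda(w)$ are $1$, and both
inequalities are equalities.
\end{proof}

\section{Averaging over the symmetric space}\label{sec:avg}

Now let $\f g(\R)$ be arbitrary. Fix a minimal real parabolic
subalgebra, with complexification $\f m+\f a+\f n$. Here $\f a(\R)$ is
maximal abelian in $\f s(\R)$, and $\f m$ is its centralizer in $\f k$.
Recall that $\f g(\R)$ is split when $\f m=0$, and quasi-split when
$\f m$ is abelian. Let $U$ be the simply connected compact group with Lie
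algebra $\f k(\R)+i\f s(\R)$, with Haar measure of mass one.

\begin{proposition}\label{prop:avg}
Suppose $V$ is Hermitian, with character $\chi$. Then
$$\frac{\Sig(V)^2}{\dim V}=\int_U\chi\big(u\,\theta(u)^{-1}\big)\,du
\ \le\ \dim H^*(\f n,V).$$
\end{proposition}

\begin{proof}
Write $\tau$ for the action of $U$ on $V$. By Schur's lemma,
$$\int_U\tau(u)\Theta\tau(u)^{-1}\,du=\frac{\tr\Theta}{\dim V}\cdot1 .$$
Multiply by $\Theta$ and take the trace. Since
$\Theta\tau(u)\Theta=\tau(\theta u)$, the equality follows from
\eqref{eq:trace}.

The integrand is bi-invariant under $U^\theta$, and equals $\chi(b^2)$
on the torus $B=\exp i\f a(\R)$. The integration formula for $U/U^\theta$
\cite{Hel2}*{Chapter I, Theorem 5.10} therefore turns the integral into
$$\int_B\chi(b^2)J(b)\,db\Big/\int_BJ(b)\,db,\qquad
J(b)=\big|\det\big(1-\Ad(b^2)\big)|_{\f n^*}\big|,$$
with $db$ of mass one. The number $\chi(b^2)\det(1-\Ad(b^2))|_{\f n^*}$
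is the alternating sum of the traces of $b^2$ on
$\bigwedge^j\f n^*\otimes V$, hence on $H^j(\f n,V)$. So the numerator is
at most $\dim H^*(\f n,V)$ in absolute value. The function $J$ is a
product of factors $|1-\psi(b)|$, with $\psi$ a nontrivial character of
$B$. Therefore $\log J$ has mean zero, and the denominator is at least
$1$ by Jensen's inequality.
\end{proof}

The equality in the proposition gives one answer to the request in
\cite{KVX} for an interpretation of the product in \eqref{eq:GL}: its
reciprocal is the mean of the character over the symmetric unitary
matrices.

\section{The growth exponent}\label{sec:growth}

\begin{subequations}
Identify the real span of the roots with that of the coroots by the
Killing form. For $z$ in this space let $n_G(z)$ be the number of
positive roots not vanishing on $z$. If $\theta z=z$, define $n_K(z)$ in
the same way using $R_K$. These are half the dimensions of the orbits of
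$z$, so the exponent \eqref{eq:kappa} is
\begin{equation}
\kappa=\max_{\theta z=z\ne0}\,n_K(z)/n_G(z).
\end{equation}
Both counts are additive over simple ideals, so $\kappa$ is the largest
of the exponents of the simple ideals of $\f g(\R)$. Put
\begin{equation}
h=\prod_{\alpha\in R^+}\langle\rho,\alpha^\vee\rangle .
\end{equation}
\end{subequations}

\begin{theorem}\label{thm:growth}
Suppose $\f g(\R)$ is any nonzero real semisimple Lie algebra.
\begin{enumerate}
\item Every Hermitian representation satisfies
$\Sig(V)\le(h\dim V)^\kappa$.
\item There are a nonzero $\mu\in\Lambda$ in the root lattice and a
constant $c>0$ such that the representations $V_k=V(2k\mu)$ satisfy
$$\Sig(V_k)\ge c\,(\dim V_k)^\kappa\qquad(k\ge1).$$
\end{enumerate}
\end{theorem}

\begin{proof}
Let $x=\lambda+\rho$. For $\alpha\in R^+$, let $M_\alpha\ge1$ be the
largest value of $\langle x,\beta^\vee\rangle$ over the simple roots
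$\beta$ occurring in $\alpha$. Then
$$M_\alpha\le\langle x,\alpha^\vee\rangle
\le\langle\rho,\alpha^\vee\rangle M_\alpha .$$
For $s\ge1$, let $z_s$ be the sum of the fundamental weights for the
simple roots with $\langle x,\beta^\vee\rangle>s$. It is fixed by
$\theta$, and $(\alpha,z_s)\ne0$ exactly when $s<M_\alpha$.

Fix $w\in W^1$. Choose a root restricting to each element of $R_K^+$,
and apply $w^{-1}$ to these roots; the result is a subset
$Y\subset R^+$. Exactly $n_K(wz_s)$ members of $Y$ are nonzero on $z_s$,
and $n_K(wz_s)\le\kappa\,n_G(z_s)$. Hence
$$\sum_{\alpha\in Y}\log M_\alpha=\int_1^\infty n_K(wz_s)\frac{ds}s
\le\kappa\int_1^\infty n_G(z_s)\frac{ds}s
=\kappa\sum_{\alpha\in R^+}\log M_\alpha .$$
By Weyl's dimension formula for $\f k$ and for $\f g$,
$$\frac{\dim E(wx-\rho_K)}{\dim E(w\rho-\rho_K)}
=\prod_{\alpha\in Y}\frac{\langle x,\alpha^\vee\rangle}
{\langle\rho,\alpha^\vee\rangle}
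\le\prod_{\alpha\in R^+}M_\alpha^\kappa\le(h\dim V(\lambda))^\kappa .$$
Summing over $W^1$ gives $S(\lambda)\le(h\dim V(\lambda))^\kappa S(0)$.
Now (1) follows from Proposition \ref{prop:S}(1).

For (2), choose $z$ attaining $\kappa$. After conjugation by $W_K$ we
have $z=wz_0$, with $w\in W^1$ and $z_0$ dominant. Choose $\mu\in\Lambda$
in the root lattice, orthogonal to the same roots as $z_0$. Then
$\dim V_k$ is a polynomial in $k$ of degree $n_G(z)$. By Proposition
\ref{prop:S}(1), $\Sig(V_k)=S(2k\mu)$. This is at least the term for $w$
in \eqref{eq:S}, a positive polynomial in $k$ of degree
$n_K(z)=\kappa\,n_G(z)$.
\end{proof}

\begin{subequations}
To compute $\kappa$, use a Cartan subalgebra containing $\f a$. The roots
$R_M$ of $\f m$ form a Levi subsystem, marked by the black vertices of
the Satake diagram \cite{Hel1}*{Chapter X}. Let $n_M(z)$ count the
positive roots of $R_M$ not vanishing on $z$, and put
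\begin{equation}
\kappa_M=\max_{z\ne0}\,n_M(z)/n_G(z),
\end{equation}
where now $z$ runs over the whole real span of the coroots. We also need
two elementary identities. For $z\in\f k(\R)$ with centralizer $\f g^z$,
\begin{equation}\label{eq:orbit}
2\dim K\cdot z-\dim G\cdot z=\tr(\theta|\f g)-\tr(\theta|\f g^z).
\end{equation}
The Iwasawa decomposition gives
\begin{equation}\label{eq:iwasawa}
\tr(\theta|\f g)=\dim\f m-\dim\f a,
\end{equation}
and there is a similar formula for $\f g^z$.
\end{subequations}

\begin{corollary}\label{cor:M}
We have $\kappa\le(1+\kappa_M)/2$. If $\f m\ne0$ then $\kappa\ge1/2$, and
if $\f m$ is not abelian then $\kappa>1/2$.
\end{corollary}

\begin{proof}
Take $V_k$ as in Theorem \ref{thm:growth}(2). By Kostant's theorem
\cite{Kos}, $H^*(\f n,V_k)$ is a sum of irreducible $(\f m+\f a)$-modules
of highest weights $w(2k\mu+\rho)-\rho$, one for each $w$ in a fixed
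subset of $W$. Each has dimension $O(k^{n_M(w\mu)})$, and
$n_M(w\mu)\le\kappa_Mn_G(\mu)$. So Proposition \ref{prop:avg} gives
$\Sig(V_k)^2=O((\dim V_k)^{1+\kappa_M})$, proving the first assertion.

If $0\ne z\in\f m(\R)$, then $\f g^z$ contains $\f a$. By
\eqref{eq:iwasawa}, the right side of \eqref{eq:orbit} is
$\dim\f m-\dim\f m^z$. This is nonnegative, and is positive when $z$ is
not central in $\f m$.
\end{proof}

\begin{table}[t]
\centering\small
\renewcommand\arraystretch{1.25}
\begin{tabular}{l|l|l|l}
$\f g(\R)$ & type of $R_M$ & $z$ & $\kappa$\\ \hline
$\f{su}(p,q)$, $d\ge2$ & $A_{d-1}$ & $e_1$ & $(p-1)/(n-1)$\\
$\f{so}(p,q)$, $d\ge3$ & $\f{so}(d)$ & $e_1$ & $(p-2)/(n-2)$\\
$\f{sp}(p,q)$, $d\ge2$ & $C_d\times A_1^q$ & $e_1$ & $(2p-1)/(2n-1)$\\
$\f{sp}(p,q)$, $d\le1$ & $C_d\times A_1^q$ & $(1^n)$ & $(q+1)/(2q+1)$\\
$\f{su}^*(2n)$, $n\ge2$ & $A_1^n$ & $(1^n)$ & $(n+1)/(2n)$\\
$\f{so}^*(2n)$, $n\ge3$ & $A_1^{n-k}$ & $(1^k,(-1)^{n-k})$ & $k/(2k-1)$\\
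\hline
$E_{6(-14)}$ & $A_3$ & spin weight of $D_5$ in $\mathbf{27}$ & $10/16$\\
$E_{6(-26)}$ & $D_4$ & long root of $F_4$ & $15/21$\\
$E_{7(-5)}$ & $A_1^3$ & spin weight of $D_6$ in $\mathbf{56}$ & $15/27$\\
$E_{7(-25)}$ & $D_4$ & root of $E_6$ & $21/33$\\
$E_{8(-24)}$ & $D_4$ & root of $E_7$ & $33/57$\\
$F_{4(-20)}$ & $B_3$ & long root of $B_4$ & $11/15$
\end{tabular}
\caption{The noncompact simple algebras that are not quasi-split. In the
first four rows $p\ge q\ge1$, $n=p+q$, and $d=p-q$; in the sixth
$k=\lceil n/2\rceil$. The element $z$, described in terms of $\f k$,
attains $\kappa$. The last six fractions are $n_K(z)/n_G(z)$, unreduced.}
\label{tab:kappa}
\end{table}

\begin{theorem}\label{thm:values}
Suppose $\f g(\R)$ is simple.
\begin{enumerate}
\item If it is compact, then $\kappa=1$.
\item If it is quasi-split but not split, then $\kappa=1/2$.
\item If it is split, then $\kappa=(N-1)/(2N)$. Here $N$ is the largest
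value of $n_G$ on a root:
$$\begin{array}{c|cccccccc}
&A_n&B_n,C_n&D_n&E_6&E_7&E_8&F_4&G_2\\ \hline
N&2n-1&4n-5&4n-7&21&33&57&15&5
\end{array}$$
\item In all other cases $\kappa$ is given by Table \ref{tab:kappa}.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is clear, and (2) is Corollary \ref{cor:M} with $\kappa_M=0$.

For (3), let $\ell$ be the rank and $0\ne z\in\f k(\R)$. Choose a
maximally split Cartan subalgebra $\f t_1+\f a_1$ of $\f g^z$, and put
$j=\dim\f t_1$; then $z\in\f t_1$. By \eqref{eq:iwasawa},
$$\tr(\theta|\f g)=-\ell,\qquad\tr(\theta|\f g^z)\ge j-(\ell-j).$$
So \eqref{eq:orbit} is at most $-2j$. Our Cartan subalgebra is obtained
from the split one by $j$ Cayley transforms, so $\f t_1$ is spanned by
$j$ coroots. A root nonzero on $z$ is nonzero on one of these, whence
$\dim G\cdot z\le2jN$. It follows that $2\kappa-1\le-1/N$. To get
equality, take the Cayley transform through one root attaining $N$, and
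let $z$ span $\f t_1$. Then the centralizer of $\f a_1$ in $\f g^z$ is
$\f t_1+\f a_1$, and both estimates are exact.

For (4), the element $z$ in the table shows that $\kappa$ is at least
the listed value $\kappa_0$. By Corollary \ref{cor:M} it remains to prove
$\kappa_M\le2\kappa_0-1$. We use standard coordinates in the classical
cases, where $R_M$ is made of roots $\pm(e_{2i-1}-e_{2i})$ and of a block
$\f b=\f{gl}(d)$, $\f{so}(d)$, or $\f{sp}(2d)$.

\smallskip
{\em The factors $A_1$.} Suppose $z$ is nonzero on $j$ of the roots
$e_{2i-1}-e_{2i}$. For such an $i$ and any other index $a$, the element
$z$ cannot vanish on both $e_{2i-1}-e_a$ and $e_{2i}-e_a$, nor on both
$e_{2i-1}+e_a$ and $e_{2i}+e_a$. In type $C$ it is also nonzero on at
least three of the four positive roots in the coordinates $2i-1,2i$.
Consider the roots in a set of $s$ coordinates containing all these
pairs. The number of positive ones not vanishing on $z$ is at least
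$$j(s-j)\quad(\text{type }A),\qquad j(2s-2j-1)\quad(\text{type }D),\qquad
j(2s-2j+1)\quad(\text{type }C).$$
For $\f{su}^*(2n)$ take $s=2n$ and $j\le n$, to get $\kappa_M\le1/n$. For
$\f{so}^*(2n)$ take $s=n$ and $j\le n-k$, to get $\kappa_M\le1/(2k-1)$.

For $\f{sp}(p,q)$ take $s=2q$ and $j\le q$. The roots not involving the
block then contribute at least $(2q+1)j$ to $n_G(z)$. If $d=1$ and $z$ is
nonzero on the root $2e_n$ of the block, it is also nonzero on one of
$e_a\pm e_n$ for each $a\le2q$. So $\kappa_M\le1/(2q+1)$ when $d\le1$.

\smallskip
{\em The block.} In the first three rows, let $D$ be the dimension of the
standard representation of $\f b$. Put $c=D-1$, $(D-2)/2$, or $(D-1)/2$
respectively. We claim that if some number occurs $m\ge0$ times as an
eigenvalue of $z$ on $\C^D$, then
\begin{equation}\label{eq:block}
n_{\f b}(z)\le c\,(D-m).
\end{equation}
For $\f{gl}(D)$, each root nonzero on $z$ involves one of the other $D-m$
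coordinates, and each coordinate occurs in $c$ positive roots. For
$\f{so}(D)$ and $\f{sp}(D)$ with eigenvalue zero, there are $(D-m)/2$
nonzero coordinates, each occurring in $2c$ positive roots. For a nonzero
eigenvalue we have $m\le l=[D/2]$. Then $c(D-m)$ is at least the total
number of positive roots, except for $\f{sp}(2l)$ with $m=l$. In that
case $n_{\f b}(z)=l(l+1)/2\le cl$, because $l\ge2$. This proves
\eqref{eq:block}.

Each coordinate $e_a$ outside the block gives $D$ roots $e_a-\nu$, with
$\nu$ a weight of $\C^D$. By \eqref{eq:block}, at least $n_{\f b}(z)/c$
of them are nonzero on $z$. There are $2q$, $q$, or $2q$ such
coordinates. So the roots involving the block contribute to $n_G(z)$ at
least $n_{\f b}(z)$ times
$$\frac{n-1}{d-1},\qquad\frac{n-2}{d-2},\qquad\text{or}\qquad
\frac{2n-1}{2d-1}.$$
The last fraction is at most $2q+1$, so the factors $A_1$ of
$\f{sp}(p,q)$ are accounted for by the previous step. Thus $\kappa_M$ is
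at most the reciprocal of the displayed fraction, which is $2\kappa_0-1$.

\smallskip
{\em The exceptional algebras.} Only the centralizer of $z$ matters, so
we may assume that $z$ is conjugate to a sum of distinct fundamental
coweights. Let $b$ be its largest value on a root. The list of Levi
subsystems shows that $(n_G(z),b)$ is one of the following:
$$\begin{array}{lll}
E_6:&(16,1),\ (21,2),\ (24,2),\ (25,2),\ (26,3),&\text{or }n_G\ge29;\\
E_7:&(27,1),\ (33,2),\ (42,2),\ (43,3),&\text{or }n_G\ge47;\\
E_8:&(57,2),&\text{or }n_G\ge78;\\
F_4:&(15,2),&\text{or }n_G\ge20.
\end{array}$$
On $R_M$, the element $z$ is conjugate to a dominant integral coweight
whose value on the highest root is at most $b$. This gives the following
upper bounds for $n_M(z)$:
$$\begin{array}{c|cccc}
&b=1&b=2&b=3&\text{any }b\\ \hline
A_1^3&3&3&3&3\\
A_3&4&5&6&6\\
B_3&5&7&9&9\\
D_4&6&9&11&12
\end{array}$$
The largest resulting ratios, in the order of Table \ref{tab:kappa}, are
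$$4/16,\qquad9/21,\qquad3/27,\qquad9/33,\qquad9/57,\qquad7/15.$$
Each of these equals $2\kappa_0-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qs}]
Corollary \ref{cor:qs} shows that (1) implies (2), and (2) trivially
implies (3). If $G(\R)$ is not quasi-split, then $\kappa>1/2$ by
Corollary \ref{cor:M}. The representations $V_k$ of Theorem
\ref{thm:growth}(2) are Hermitian representations of $G(\R)$, as
explained in Section \ref{sec:majorant}, and
$\Sig(V_k)^2/\dim V_k\to\infty$. So (3) implies (1).

By Corollary \ref{cor:qs}, equality holds in (2) exactly when $\lambda$
is orthogonal to the imaginary roots. A complex simple ideal of
$\f g(\R)$ has no imaginary roots. Any other simple ideal has an
irreducible root system, whose highest root is fixed by $\theta$ and so
is imaginary. A dominant weight is orthogonal to that root only if it
vanishes on the ideal. This proves the last assertion.
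\end{proof}

\begin{bibdiv}
\begin{biblist}[\normalsize]

\bib{AvLTV}{article}{
author={Adams, J.}, author={van Leeuwen, M.}, author={Trapa, P.},
author={Vogan, D. A., Jr.},
title={Unitary representations of real reductive groups},
eprint={arXiv:1212.2192},
}

\bib{AGKL}{article}{
author={Avni, N.}, author={Glazer, I.}, author={Keevash, P.},
author={Lifshitz, N.},
title={Character estimates in compact Lie groups and $L^q$-mixing of word
measures},
eprint={arXiv:2612.09211},
}

\bib{BK}{article}{
author={Benoist, Y.}, author={Kobayashi, T.},
title={Tempered reductive homogeneous spaces},
journal={J. Eur. Math. Soc.}, volume={17}, date={2015},
pages={3015--3036},
}

\bib{Ciu}{article}{
author={Ciubotaru, D.},
title={Generic spherical unitary dual for Chevalley groups over local
fields},
eprint={arXiv:2608.05767},
}

\bib{HWY}{article}{
author={Hare, K. E.}, author={Wilson, D. C.}, author={Yee, W. L.},
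title={Pointwise estimates of the size of characters of compact Lie
groups},
journal={J. Austral. Math. Soc. Ser. A}, volume={69}, date={2000},
pages={61--84},
}

\bib{HY}{article}{
author={Hare, K. E.}, author={Yeats, K.},
title={The size of characters of exceptional Lie groups},
journal={J. Aust. Math. Soc.}, volume={77}, date={2004},
pages={233--248},
}

\bib{Hel1}{book}{
author={Helgason, S.},
title={Differential Geometry, Lie Groups, and Symmetric Spaces},
publisher={Academic Press}, date={1978},
}

\bib{Hel2}{book}{
author={Helgason, S.},
title={Groups and Geometric Analysis},
publisher={Academic Press}, date={1984},
}

\bib{KVX}{article}{
author={Kalinov, D.}, author={Vogan, D. A., Jr.}, author={Xu, C.},
title={Signatures for finite-dimensional representations of real
reductive Lie groups},
eprint={arXiv:1809.03533},
}

\bib{Kar1}{article}{
author={Karmakar, C.},
title={Character values at elements of order 2},
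eprint={arXiv:2412.17324},
}

\bib{Kar2}{article}{
author={Karmakar, C.},
title={Characters of $F_4({\mathbb C})$ at involutions},
eprint={arXiv:2610.05116},
}

\bib{Kar3}{article}{
author={Karmakar, C.},
title={Characters of $E_6({\mathbb C})$, $E_7({\mathbb C})$ and
$E_8({\mathbb C})$ at involutions},
eprint={arXiv:2612.01171},
}

\bib{Kos}{article}{
author={Kostant, B.},
title={Lie algebra cohomology and the generalized Borel--Weil theorem},
journal={Ann. of Math.}, volume={74}, date={1961}, pages={329--387},
}

\bib{LZ}{article}{
author={Li, X.}, author={Zhang, Y.},
title={Rootwise estimates for Weyl alternants},
eprint={arXiv:2609.32214},
}

\bib{NPP}{article}{
author={Nadimpalli, S.}, author={Pattanayak, S.}, author={Prasad, D.},
title={Character theory at a torsion element},
eprint={arXiv:2504.14684},
}

\end{biblist}
\end{bibdiv}
\end{document}
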